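# Neural networks with high order connections and no spurious states

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a learning rule for networks of $N$ binary neurons with symmetric connections of order at most $p$, for any fixed $p\ge4$. The rule stores $\alpha N^{p-1}$ random patterns without a single error, for a constant $\alpha>0$. We prove that the patterns, and for even $p$ their inverses, are the only stable states: mixture states and spin glass states are both absent. Every memory corrects a fixed fraction of arbitrarily placed errors, and steepest descent reaches a memory from any initial state in $O(N)$ flips. With fourth order connections the capacity is of order $N^3$. It compares with order $N$ for the optimal rule of Arenzon and de Almeida, and with order $N^3/\log N$ for the Hebb rule, which has spurious states. No rule can improve the order $N^{p-1}$.

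## 1 INTRODUCTION

Connections among more than two neurons have been proposed as a remedy for two defects of the Hopfield model [1]. The model stores few patterns, and its energy has many minima that were never taught. Arenzon and de Almeida [2] addressed both defects with a fourth order correction, which they called the Truncated model. Their signal to noise analysis gives an optimal weight for the correction, with which retrieval is perfect for a number of patterns equal to any fixed multiple of $N$. Their replica calculation and simulations also suggest that the spin glass states vanish above a certain load.

We consider $N$ neurons $S_i=\pm1$, all of them visible, and an energy that is a polynomial of degree at most $p$. The patterns have independent, unbiased entries. We judge a learning rule by three things: how many patterns are exactly stable, how many errors they correct, and which other states are stable.

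The best studied rule is the Hebb rule of order $p$ [3–5], now known as dense associative memory [6]. Newman [7] proved that it stores of order $N^{p-1}$ patterns if a small fraction of wrong bits is tolerated. For exact retrieval its capacity is of order $N^{p-1}/\log N$ [6,8,9]. If the couplings of each neuron are chosen freely, the largest number of states that can be made stable is of order $N^{p-1}$, and rules of pseudo-inverse type have been proposed for this purpose [10,11]. Those works do not control the other stable states.

Much less is known about removing these other states. Gayrard [12] proved that the Hebbian energy has spurious mixture states at loads up to order $N^{p-1}/\log N$. The mixtures of three out of $P$ patterns already number of order $P^3$. Unlearning procedures [13,14] reduce the spurious states, but the evidence for them is numerical or rests on replica calculations. Memories free of spurious states have been built with continuous neurons and non-polynomial potentials [15]. We know of no earlier proof that a binary network of bounded order can store polynomially many random patterns with no spurious state.

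In this paper we obtain, in one network, exact storage at the optimal order $N^{p-1}$, basins of linear radius, and the absence of all spurious states. Two mechanisms are combined. First, as in [2], further couplings compensate the cross-talk. We add them in rounds, each using neurons that the earlier rounds have not touched. This use of fresh blocks is borrowed from the perceptron algorithm of Kim and Roche [16]. Second, one neuron acts as a gate that sends failed retrievals to a default pattern. The idea that a failed retrieval should end in a recognizable state is an old one, see for instance [17].

Section 2 defines the models and states the result. Section 3 bounds the cross-talk. Section 4 determines the stable states and shows that the capacity is optimal, and section 5 contains our conclusions.

## 2 THE MODELS

### 2.1 The Hebbian and Truncated Models

We write the energy as $E=-F$. The local field on neuron $i$ is

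$$h_i(S)=\tfrac12\big[F(S)|_{S_i=1}-F(S)|_{S_i=-1}\big].\tag{1}$$

It does not depend on $S_i$, and flipping neuron $i$ changes $E$ by $2S_ih_i$. To update a neuron is to flip it if $S_ih_i<0$. A state is stable if no update changes it. The sequential dynamics updates one neuron at a time, in any order that visits every neuron infinitely often. The parallel dynamics updates all neurons at once.

With $m_\mu=N^{-1}\sum_i\xi_i^\mu S_i$, the Hebbian and Truncated models are

$$F_{\rm Hebb}=\frac Np\sum_\mu m_\mu^p,\qquad F_{\rm Tr}=\frac N2\sum_\mu m_\mu^2-\frac{N\varepsilon}2\sum_{\mu<\nu}m_\mu^2m_\nu^2 .\tag{2}$$

In the first model the signal at a pattern is 1 and the cross-talk has variance of order $P/N^{p-1}$. When this ratio is a small constant, a small fraction of the bits is unstable. In the second model the choice $\varepsilon=(1+P/N)^{-1}$ cancels the leading cross-talk [2]. Our rule starts from a Hebbian term and compensates its cross-talk wherever that is large.

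### 2.2 The Reinforced Model

Fix $p\ge4$ and put $d=p-1$ and $q=p+1$. The patterns are $\xi^0,\xi^1,\dots,\xi^P$, where

$$1\le P\le\alpha N^{d}$$

and $\alpha$ is a small constant. We call $\xi^0$ the default pattern. For a set $B$ of neurons and $x\in\mathbb R^N$, let $m^B_\nu(x)=|B|^{-1}\sum_{i\in B}\xi^\nu_ix_i$.

Divide the patterns into $M=\lceil\sqrt N\rceil$ groups, each of size at most $Q=2\alpha N^d/M$. Divide the neurons into sets $I_1,\dots,I_q$ whose sizes differ by at most one. Define

$$\omega_r=2^{r+1}qd,\qquad \lambda_0=2\sqrt\alpha\,\omega_0^{\,d},\qquad\lambda_{r+1}=\lambda_r^{5/4},\tag{3}$$

and let $L$ be the first index with $\lambda_L\le e^{-\sqrt{\log N}}$. Then $L=O(\log\log N)$. For $r\le L$, both $\omega_r$ and $1/\lambda_r$ are $N^{o(1)}$.

For each $a=1,\dots,q$ we build a *chain* of terms $W_0,\dots,W_L$, keeping $I_a$ in reserve. Call one of the other $p$ sets $U_{-1}$, and call the remaining ones $B_{0,1},\dots,B_{0,d}$. For $1\le r\le L$ choose blocks $B_{r,1},\dots,B_{r,d}\subset I_a$ of size $\lfloor2^{-r}|I_a|/d\rfloor$, all disjoint from one another and from the earlier blocks. Put

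$$U_r=U_{r-1}\cup B_{r,1}\cup\dots\cup B_{r,d}.$$

At round $r$ the neurons of $U_{r-1}$ are called *old*, and those of the blocks $B_{r,j}$ are called *fresh*. For large $N$ every block of round $r$ has at least $N/\omega_r$ neurons.

The term of round $r$ is Hebbian, with nonnegative weights $b^\nu_{r,i}$:

$$W_r(x)=\sum_{\nu=0}^P\langle v_r^\nu,x\rangle\prod_{j=1}^dm_\nu^{B_{r,j}}(x),\qquad v^\nu_{r,i}=\begin{cases}b^\nu_{r,i}\,\xi^\nu_i,&i\in U_{r-1},\\0,&\text{otherwise.}\end{cases}\tag{4}$$

Initially $b^0_{0,i}=0$, and $b^\nu_{0,i}=N/(pq|U_{-1}|)$ for $\nu\ge1$. Thus

$$W_0(x)=\frac N{pq}\sum_{\nu\ge1}\ \prod_{a'\ne a}m_\nu^{I_{a'}}(x).\tag{5}$$

For a group $A$, let $W_r^{[A]}$ be the sum (4) with the patterns of $A$ omitted. For $\mu\in A$ and $i\in U_r$, the next weights are

$$e^\mu_{r,i}=\partial_iW_r^{[A]}(\xi^\mu),\qquad b^\mu_{r+1,i}=\Big(|e^\mu_{r,i}|-\sqrt{\lambda_r}\Big)_+ .\tag{6}$$

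In words, a bit is reinforced by the amount by which its cross-talk exceeds a threshold. The vectors $v_r^\nu$ depend only on the entries of the patterns at the old neurons.

Let $G$ be the sum of all the terms $W_r$ of all $q$ chains. It is a homogeneous polynomial of degree $p$, affine in each variable, and it can be computed in polynomial time.

### 2.3 The Gated Model

Neuron 1 will serve as the gate. Put

$$u=\frac1N\sum_{i\ge2}\xi^0_iS_i,\qquad\tau=\frac{1+\xi_1^0S_1}2\in\{0,1\}.$$

The final energy is $E=-F$, with

$$F(S)=G(S)+N^{1/4}S_1\,\partial_1G(S)+N\Big[(1-\gamma)\,u+K\,\tau\,u^2(u-\delta)\Big].\tag{7}$$

The constants $\gamma,\delta,K$ depend only on $p$ and are given in section 4. The polynomial $F$ has degree at most $p$. After using $S_i^2=1$, it is an ordinary network with symmetric couplings and no self-couplings.

The term linear in $u$ pulls weakly retrieved states towards $\xi^0$. By itself it could create new minima where this pull balances that of a pattern. At such states $u$ exceeds $\delta$, so the gate opens and the pull becomes much stronger. The term with $N^{1/4}$ lets the gate keep its own bit of each pattern.

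We call *memories* the states $\xi^0,\xi^1,\dots,\xi^P$ and, when $p$ is even, also $-\xi^1,\dots,-\xi^P$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-n})$ for every fixed $n$, uniformly in $P$.

**Theorem.** *For every $p\ge4$ there are constants $\alpha,\gamma,\delta,K,\rho>0$ such that, for $1\le P\le\alpha N^{p-1}$, the network (7) has the following properties w.o.p.*

*(a) If $S$ is a memory, then $S_ih_i(S)\ge\delta$ for every $i$.*

*(b) If $S$ is not a memory, then $S_ih_i(S)<-\delta$ for some $i$. Hence the stable states are exactly the memories.*

*(c) From every state within Hamming distance $\rho N$ of a memory, the sequential dynamics ends at that memory, and the parallel dynamics reaches it in $O(\log N)$ steps.*

*(d) From every state, the sequential dynamics ends at a memory. Steepest descent reaches a memory in $O(N)$ flips.*

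The rule is invariant when $S_i$ and all the $\xi_i^\mu$ are multiplied by the same sign. The theorem therefore also holds when $\xi^0$ is any prescribed state. One may take $\xi^0$ to be one of the items to be stored, or take it to be the silent state and read it as a signal of failure.

## 3 SIGNAL TO NOISE ANALYSIS

In this section $C$ denotes constants that depend only on $p$, and not on $\alpha$. We take $\alpha$ small and then $N$ large. The Euclidean norm is written $|x|$.

### 3.1 Preliminaries

We use the hypercontractive inequality [18, Thm. 9.21]. If $Z$ is a polynomial of degree at most $k$ in independent unbiased signs, then $\|Z\|_n\le(n-1)^{k/2}\|Z\|_2$ for $n\ge2$. Markov's inequality with $n=(\log N)^2/4$ gives

$$|Z|\le(\log N)^k\,\|Z\|_2\quad\text{w.o.p.}\tag{8}$$

An $n\times k$ matrix of independent signs has operator norm at most $\sqrt n+C\sqrt k+t$, except with probability $2e^{-ct^2}$, where $c>0$ is absolute [19, Thm. 5.39]. Take $t=N^{2/5}$ and sum over the at most $\exp(CN^{3/4}\log N)$ sets $\Lambda$ of at most $N^{3/4}$ patterns. We find that w.o.p., for every block $B$ of the construction (including the sets $I_a$), every such $\Lambda$ and every $x$,

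$$\sum_{\nu\in\Lambda}m^B_\nu(x)^2\le(1+o(1))\,\frac1{|B|}\sum_{i\in B}x_i^2 .\tag{9}$$

Hoeffding's inequality gives w.o.p., for all such blocks $B$ and all groups $A$,

$$|m^B_\nu(\xi^\mu)|\le N^{-1/3}\ \ (\nu\ne\mu),\qquad\Big|\sum_{\mu\in A}\xi^\mu_i\xi^\mu_l\Big|\le\sqrt Q\log N\ \ (i\ne l),\qquad|u(\xi^\mu)|\le\frac{\log N}{\sqrt N}\ \ (\mu\ge1).\tag{10}$$

We never condition on (9) or (10). They enter only the deterministic parts of the arguments.

Since $(5/4)^r\ge1+r/4$, for any prescribed $C$ we may take $\alpha$ so small that

$$C\,\omega_{r+1}^{2d}\le\lambda_r^{-1/4}\ \ \text{for all }r\ge0,\qquad\sum_{r\ge0}\sqrt{\lambda_r}\le2\sqrt{\lambda_0}.\tag{11}$$

Write $W_r(x)=T_r(x,\dots,x)$, where

$$T_r(x_0,\dots,x_d)=\sum_\nu\langle v^\nu_r,x_0\rangle\prod_{j=1}^dm_\nu^{B_{r,j}}(x_j).$$

For a multilinear form $T$, let $\|T\|$ be the supremum of $|T|/N$ over arguments of Euclidean norm at most $\sqrt N$. A derivative of $W_r$ of order $n$ is a sum of at most $p^n$ values of $T_r$, with the directions placed in distinct slots. Hence, for $|x|\le\sqrt N$,

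$$\big|\nabla^nW_r(x)[y_1,\dots,y_n]\big|\le p^n\,\|T_r\|\,N^{1-n/2}\,|y_1|\cdots|y_n| .\tag{12}$$

### 3.2 One Round

Fix a chain. Let $V_r$ be the matrix with rows $v_r^\nu$, and let $V_{r,A}$ consist of the rows in group $A$. Put $R_0=1$ and $R_r=\lambda_{r-1}^{3/4}$ for $r\ge1$. We shall prove by induction on $r$ that

$$\|V_{r,A}\|_{\rm op}^2\le\frac{\lambda_r^2N^d}{M\omega_r^{2d}}\ \ \text{for every }A,\qquad|v^\nu_r|\le R_r\sqrt N\ \ \text{for every }\nu.\tag{13}$$

Summing over the groups, (13) implies $\|V_r\|^2_{\rm op}\le\lambda_r^2N^d/\omega_r^{2d}$.

In the next two lemmas we fix the old entries of all the patterns, assume (13), and drop the index $r$ where possible. The fresh entries are still independent unbiased signs. The first lemma separates small from large terms, in the manner of Kahn and Szemerédi [20].

**Lemma 1.** *Let $T$ be the form $T_r$ with its sum restricted to a fixed set $\mathcal N$ of patterns. The following hold w.o.p.*

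*(i) $\|T\|\le C(\lambda+R\,\omega^{d/2})$.*

*(ii) If $\mu\notin\mathcal N$ and one of $x_1,\dots,x_d$ is set equal to $\xi^\mu$, the resulting form has norm at most $C\lambda$.*

*(iii) For every state $S$ there is a set $\Lambda(S)\subset\mathcal N$ of at most $N^{7/10}$ patterns with the following property. If $\Lambda\supset\Lambda(S)$ and $|\Lambda|\le N$, the terms of $T(S,\dots,S)$ outside $\Lambda$ have a sum of modulus at most $C\lambda N$.*

*Proof.* Fix arguments of norm at most $\sqrt N$, and let $t_\nu$ be the $\nu$-th term of $T/N$. These variables are independent and symmetric. Since $\mathbb E\,m_\nu^{B_j}(x_j)^2\le\omega^2/N$,

$$\sum_\nu\mathbb E\,t_\nu^2\le N^{-2}\,\|V\|_{\rm op}^2\,N\,(\omega^2/N)^d\le\lambda^2/N .$$

Call a term light if $|t_\nu|\le\lambda/N$, and heavy otherwise. By Bernstein's inequality, for $C_1\ge6$ the sum of the light terms exceeds $C_1\lambda$ in modulus with probability at most

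$$2\exp\Big(-\frac{NC_1^2}{2+2C_1/3}\Big)\le2e^{-C_1N}.$$

The ball of radius $\sqrt N$ has a net of mesh $\sqrt N/(2p)$ with at most $(1+4p)^N$ points. Take $C_1=6+p\log(1+4p)$. Then w.o.p. the bound on the light terms holds for all arguments in the net, and for all $(S,\dots,S)$.

We have $|\langle v^\nu,x_0\rangle|\le RN\le N$. A heavy term must therefore have

$$|m_\nu^{B_j}(x_j)|>(\lambda/N)^{1/d}\ge N^{-1/3-o(1)}\quad\text{for some }j .$$

By (9), the squares of any $N^{3/4}$ or fewer overlaps on $B_j$ sum to at most $2\omega$. So there are at most $N^{2/3+o(1)}\le N^{7/10}$ heavy terms. This proves (iii), since any $N$ light terms contribute at most $\lambda$ to $T/N$.

To bound the heavy terms, apply Cauchy–Schwarz and (9) to two of the $d$ overlaps, and bound each of the others by $\sqrt\omega$. The result is at most $2R\omega^{d/2}$. The supremum of a multilinear form is at most twice its maximum on the net, so (i) follows.

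For (ii), condition also on $\xi^\mu$ and use the net in the remaining slots. By (10), one overlap in each term is at most $N^{-1/3}$. Since $d\ge3$, two other overlaps are available for Cauchy–Schwarz. The heavy terms contribute at most $2R\omega^{(d-1)/2}N^{-1/3}\le\lambda$. ∎

For a group $A$, let $\mathbb E_A$ denote expectation over the fresh entries of the patterns in $A$, with all other entries fixed.

**Lemma 2.** *The following hold w.o.p. for all groups $A$, all $\mu\in A$ and all $i,l\in U_r$.*

*(i) $|e_i^\mu|\le\lambda(\log N)^{2d}$, and the patterns in $A\setminus\{\mu\}$ contribute at most $N^{-1/5}$ in modulus to $\partial_iW_r(\xi^\mu)$.*

*(ii) $\mathbb E_A(e^\mu_i)^2\le2\lambda^2$.*

*(iii) $|\partial_i\partial_lW_r(\xi^\mu)|\le N^{-2/5}$.*

*Proof.* The contribution of a pattern $\nu\ne\mu$ to $\partial_iW_r(\xi^\mu)$ has the form

$$\beta_\nu\,\eta_\nu\prod_{j\in J}m_\nu^{B_j}(\xi^\mu).\tag{14}$$

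If $i$ is old, then $\beta_\nu=v_i^\nu$, $\eta_\nu=1$ and $J=\{1,\dots,d\}$. If $i\in B_{j_0}$, then $\beta_\nu=\langle v^\nu,\xi^\mu\rangle/|B_{j_0}|$, $\eta_\nu=\xi_i^\nu$ and $J=\{1,\dots,d\}\setminus\{j_0\}$. In both cases $\beta_\nu$ is determined by the old entries.

The terms (14) are orthogonal, with variances $\beta_\nu^2/D$, where $D=\prod_{j\in J}|B_j|$. For any group $A'$, (13) gives

$$\sum_{\nu\in A'}\frac{\beta_\nu^2}D\le\|V_{A'}\|_{\rm op}^2\,\frac{\omega^{d+1}}{N^d}\le\frac{\lambda^2}M .\tag{15}$$

The terms have degree at most $2d$ in the fresh entries, so (i) follows from (8).

Averaging over the fresh entries of $\xi^\mu$ gives

$$\mathbb E_A(e_i^\mu)^2=\frac1D\sum_{\nu,\nu'\notin A}\beta_\nu\beta_{\nu'}\eta_\nu\eta_{\nu'}\prod_{j\in J}m_\nu^{B_j}(\xi^{\nu'}).$$

The diagonal part is at most $\lambda^2$, by (15). The terms belonging to distinct unordered pairs $\nu\ne\nu'$ are centered and orthogonal. The off-diagonal part therefore has second moment at most

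$$2\Big(\sum_\nu\beta_\nu^2\Big)^2\Big/D^3\le2\lambda^4/D .$$

Since $D\ge N^{2-o(1)}$, (8) proves (ii).

The second derivative in (iii) vanishes if $i$ and $l$ are both old or lie in the same block. There are two remaining cases.

* If one is old and one is fresh, the term $\nu=\mu$ is at most $\omega N^{-1/2}$. The other terms have total variance at most $\|V\|_{\rm op}^2(\omega/N)^{d+1}\le1/N$.
* If they lie in different fresh blocks, the term $\nu=\mu$ is at most $\omega^2/N$. The other terms have total variance at most $\|V\|^2_{\rm op}N(\omega/N)^{d+2}\le1/N$.

In both cases (8) gives the bound $N^{-1/2+o(1)}$. ∎

**Lemma 3.** *W.o.p., (13) holds for all $r\le L$ in every chain.*

*Proof.* We have $Q\ge\alpha N^{5/2}$. At $r=0$, all weights are at most 1, and (10) gives

$$\|V_{0,A}\|_{\rm op}^2\le Q+N\sqrt Q\log N\le2Q .$$

By the definition of $\lambda_0$, this is (13).

Assume (13) at a round $r<L$. Put $\lambda=\lambda_r$ and $e=e_r$, and write $b$, $v$, $V$ for the quantities of round $r+1$.

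*Rows.* By (6), $|v^\mu|\le|\nabla W_r^{[A]}(\xi^\mu)|$. In each term of this gradient, at least one of the slots $x_1,\dots,x_d$ is occupied by $\xi^\mu$. Lemma 1(ii) and (11) give

$$|v^\mu|\le C\lambda\sqrt N\le R_{r+1}\sqrt N .$$

*Operator norm.* Fix a group $A$, and fix the fresh entries of the patterns outside $A$ so that Lemma 2(ii) holds. The rows $v^\mu$, $\mu\in A$, are now independent. This is the reason for omitting the group $A$ in (6).

Each $e^\mu_i$ is a polynomial of degree at most $d$ in the fresh entries of $\xi^\mu$. Since $b^\mu_i\le(e_i^\mu)^2/(4\sqrt\lambda)$, hypercontractivity gives

$$\mathbb E_A(b^\mu_i)^2\le\frac{9^d\,(2\lambda^2)^2}{16\lambda}\le C\lambda^3 .$$

Split the nonzero columns of $V_A$ into the $p$ sets $U_{r-1},B_{r,1},\dots,B_{r,d}$. For $i,l$ in the same set, consider the entry

$$\Gamma_{il}=\sum_{\mu\in A}\xi^\mu_i\xi^\mu_l\,b^\mu_ib^\mu_l$$

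of the Gram matrix. On the diagonal, $\mathbb E_A\Gamma_{ii}\le C\lambda^3Q$. For $i\ne l$ there are two cases.

* If $i,l\in B_{r,j}$, then by (14) neither $b^\mu_i$ nor $b^\mu_l$ depends on the entries of $\xi^\mu$ in $B_{r,j}$. Hence $\mathbb E_A\Gamma_{il}=0$.
* If $i,l\in U_{r-1}$, then by (14) the product $b^\mu_ib^\mu_l$ is the same function of the fresh entries of $\xi^\mu$ for every $\mu\in A$. Its mean does not depend on $\mu$ and is at most $C\lambda^3$. By (10), $|\mathbb E_A\Gamma_{il}|\le C\lambda^3\sqrt Q\log N$.

Each $\Gamma_{il}$ is a sum of at most $Q$ independent terms. They are dominated by $|e^\mu_ie^\mu_l|$, so each of their moments is bounded uniformly in $N$. By the Marcinkiewicz–Zygmund inequality, $\|\Gamma_{il}-\mathbb E_A\Gamma_{il}\|_n=O(\sqrt Q)$ for every fixed $n$. Thus w.o.p. all these deviations are at most $N^{1/8}\sqrt Q$.

Bound the norm of each of the $p$ Gram matrices by its largest absolute row sum, and add the results:

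$$\|V_A\|_{\rm op}^2\le p\,\big(C\lambda^3Q+2N^{9/8}\sqrt Q\big)\le C\lambda^3Q .$$

The last step uses $Q\ge\alpha N^{5/2}$ and $\lambda=N^{-o(1)}$. Since $Q\le N^d/M$ and $\lambda_{r+1}^2=\lambda^{5/2}$, (11) now gives (13) at round $r+1$.

A union bound over the groups, rounds and chains completes the proof. ∎

### 3.3 The Sum of All Rounds

**Proposition.** *There is a constant $C_0\ge1$, depending only on $p$, with the following property. For every $\delta>0$, if $\alpha$ is small enough, then w.o.p. the following hold for all memories $\zeta$, all states $S$ and all $i,l$.*

*(G1) $\zeta_i\partial_iG(\zeta)\ge1-\delta$ if $\zeta\ne\xi^0$, and $\xi^0_i\partial_iG(\xi^0)\ge-\delta$. Moreover, $|\partial_i\partial_lG(\zeta)|\le N^{-1/3}$.*

*(G2) $|\nabla^nG(x)[y_1,\dots,y_n]|\le C_0N^{1-n/2}|y_1|\cdots|y_n|$ for $|x|\le\sqrt N$ and $0\le n\le3$.*

*(G3) If $S$ and $\zeta$ differ at $k$ neurons, then $|\nabla G(S)-\nabla G(\zeta)|\le(\delta+C_0\sqrt{k/N})\sqrt k$.*

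*(G4) $|\langle\xi^0,\nabla G(S)\rangle|\le\delta N$.*

*(G5) If $pG(S)\ge(1-t)N$ with $t\ge0$, then $S$ is within Hamming distance $C_0(t+\delta)N$ of a memory other than $\xi^0$.*

*Proof.* For even $p$ the polynomial $G$ is even, so in (G1) and (G3) it suffices to treat $\zeta=\xi^\mu$. By Lemmas 1 and 3 and by (11), in every chain

$$\|T_0\|\le C,\qquad\sum_{r\ge1}\|T_r\|\le C\sum_{r\ge1}\big(\lambda_r+\lambda_{r-1}^{3/4}\omega_r^{d/2}\big)\le C\sqrt{\lambda_0}.\tag{16}$$

Together with (12), this proves (G2). We take $\alpha$ so small that each quantity $C\sqrt{\lambda_0}$ below is at most $\delta/2$.

*(G1).* For $i\in U_r$, Lemma 2(i) gives

$$\xi^\mu_i\,\partial_iW_r(\xi^\mu)=\sigma_r+\xi^\mu_ie^\mu_{r,i}+O(N^{-1/5}),$$

where $\sigma_r$ comes from the term $\nu=\mu$. If $i$ is old, $\sigma_r=b^\mu_{r,i}$. If $i\in B_{r,j}$, then $\sigma_r=|B_{r,j}|^{-1}\sum_lb^\mu_{r,l}\ge0$. For $i\notin U_r$ the derivative is zero.

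For $r<L$, the cross-talk of round $r$ is compensated by the signal of round $r+1$, because (6) gives

$$\xi_i^\mu e^\mu_{r,i}+b^\mu_{r+1,i}\ge-\sqrt{\lambda_r}.$$

At the last round, $|e^\mu_{L,i}|\le\lambda_L(\log N)^{2d}\le\sqrt{\lambda_L}$. The whole chain therefore contributes at least $\sigma_0-2\sqrt{\lambda_0}-o(1)$, where $\sigma_0=0$ if $i$ lies in the reserve.

A neuron $i\in I_{a'}$ lies outside the reserve in exactly $p$ chains. In each of them $\sigma_0=N/(pq|I_{a'}|)$ for $\mu\ge1$, and these values sum to $1+o(1)$. For $\mu=0$ they vanish. This proves the first claim. The second follows by summing Lemma 2(iii) over the $q(L+1)$ terms.

*(G3).* We have $|S-\xi^\mu|=2\sqrt k$. By (G2), the difference of the gradients equals $\nabla^2G(\xi^\mu)(S-\xi^\mu)$ up to a vector of norm $Ck/\sqrt N$. The Hessian has three parts.

* The rounds $r\ge1$ have operator norm at most $C\sqrt{\lambda_0}$, by (12) and (16).
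* The terms $\nu\ne\mu$ of round 0 have operator norm at most $C\lambda_0$. This follows from Lemma 1(ii), because $p-2\ge2$ slots are occupied by $\xi^\mu$.
* The term $\nu=\mu$ of round 0 has entries at most $C/N$. It maps $S-\xi^\mu$ to a vector with entries at most $Ck/N$, and hence of norm at most $Ck/\sqrt N$.

Adding these bounds proves (G3).

*(G4).* The sum (5) does not contain $\nu=0$, and any of its $p$ sets can play the role of $U_{-1}$. Lemma 1(ii) therefore applies with $\xi^0$ in any slot. So round 0 contributes at most $C\lambda_0N$, and by (16) the other rounds contribute at most $C\sqrt{\lambda_0}N$.

*(G5).* Put $t'=t+\delta$. We may assume $4qt'<1$, since otherwise the claim is trivial for $C_0\ge4q$. Define

$$f_\nu=\frac1q\sum_a\prod_{a'\ne a}m_\nu^{I_{a'}}(S),\qquad s_\nu=\frac1q\sum_am_\nu^{I_a}(S)^2\le1 .$$

Apply Lemma 1(iii) to round 0 of each chain, with $\mathcal N=\{1,\dots,P\}$, and let $\Lambda$ be the union of the $q$ sets $\Lambda(S)$. Then $|\Lambda|\le N^{3/4}$, and by (5) and (16),

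$$\sum_{\nu\in\Lambda}f_\nu\ge1-t'.$$

Maclaurin's inequality and Cauchy–Schwarz give

$$|f_\nu|\le\Big(\frac1q\sum_a|m_\nu^{I_a}(S)|\Big)^p\le s_\nu^{p/2}\le s_\nu^2 ,$$

and (9) gives $\sum_{\nu\in\Lambda}s_\nu\le1+o(1)$.

Let $\mu$ maximize $s_\nu$ on $\Lambda$. Then $1-t'\le(1+o(1))s_\mu$, so $s_\mu\ge1-2t'$. The other $s_\nu$ sum to at most $3t'$, and hence $f_\mu\ge1-4t'$.

Each of the $q$ products in $f_\mu$ is at most 1, so each is at least $1-4qt'>0$. Consequently the overlaps $m_\mu^{I_a}(S)$ all have modulus at least $1-4qt'$. They all have the same sign, and this sign is positive if $p$ is odd. Thus $S$ is within distance $2qt'N$ of a memory $\pm\xi^\mu$ with $\mu\ge1$. ∎

## 4 THE STABLE STATES

We now fix the constants in (7):

$$\gamma=\frac1{48C_0^3},\qquad\delta=\frac14\Big(\frac\gamma{32C_0}\Big)^2,\qquad K=2C_0\,\delta^{-5/2}.\tag{17}$$

We then choose $\alpha$ so that the Proposition holds with this $\delta$. The rest of the proof of the theorem is deterministic. It uses only (G1)–(G5) and the last bound in (10).

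The local fields of (7) are

$$h_1=(1+N^{1/4})\,\partial_1G+\tfrac12NK\,\xi_1^0\,u^2(u-\delta),\tag{18}$$

$$h_i=g_i+\xi^0_i\,w+O(1/N)\qquad(i\ge2),\tag{19}$$

where

$$g_i=\partial_iG+N^{1/4}S_1\,\partial_1\partial_iG,\qquad w=1-\gamma+K\tau\,u(3u-2\delta).$$

By (G2),

$$|\partial_1G|\le C_0\sqrt N,\qquad\Big(\sum_{i\ge2}(g_i-\partial_iG)^2\Big)^{1/2}\le C_0N^{1/4},\qquad|g|\le2C_0\sqrt N .\tag{20}$$

### 4.1 The Neighborhood of a Memory

**Lemma 4.** *Let $S$ be at Hamming distance $k\le4\delta N$ from a memory $\zeta$. If $\zeta\ne\xi^0$, assume also that $|w(S)|\le1-3\gamma/4$. Then:*

*(i) $\zeta_ih_i(S)\ge\gamma/4$ for all but at most $k/4$ of the neurons $i\ge2$;*

*(ii) $\zeta_1h_1(\zeta)\ge1$;*

*(iii) if $S\ne\zeta$, some neuron with $S_i\ne\zeta_i$ has $S_ih_i(S)\le-\gamma/4$. This neuron can be taken different from the gate, unless the gate is the only error.*

*Proof.* By (G1), $g_i(S)=\partial_iG(\zeta)+z_i+O(N^{-1/12})$, where

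$$z=\nabla G(S)-\nabla G(\zeta)+N^{1/4}S_1\big(\nabla\partial_1G(S)-\nabla\partial_1G(\zeta)\big).$$

By (G2), (G3) and (17),

$$|z|\le\big(\delta+2C_0\sqrt\delta+2C_0N^{-1/4}\big)\sqrt k\le\frac\gamma8\sqrt k .$$

If $\zeta\ne\xi^0$, then (G1) and (19) give

$$\zeta_ih_i\ge(1-\delta)-(1-3\gamma/4)-o(1)-|z_i|\ge\gamma/2-|z_i| .$$

If $\zeta=\xi^0$, then $u\ge1-8\delta-1/N$, so $w\ge1-\gamma$. In this case

$$\zeta_ih_i\ge-\delta+1-\gamma-o(1)-|z_i|\ge\gamma/2-|z_i| .$$

At most $k/4$ coordinates of $z$ exceed $\gamma/4$ in modulus. This proves (i).

For $\zeta\ne\xi^0$, equations (18), (G1) and (10) give

$$\zeta_1h_1(\zeta)\ge(1+N^{1/4})(1-\delta)-K(\log N)^2\ge1 .$$

For $\zeta=\xi^0$, the second term of (18) is of order $N$ and has the sign of $\xi^0_1$, while the first is $O(N^{3/4})$. This holds at every state within distance $4\delta N$ of $\xi^0$. In particular (ii) follows.

If $S$ has $k'\ge1$ errors outside the gate, then $k/4\le(k'+1)/4<k'$, so (i) applies to one of them. If the gate is the only error, then $h_1(S)=h_1(\zeta)$ and (ii) applies. This proves (iii). ∎

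At a memory $\zeta\ne\xi^0$ we have $w=1-\gamma+o(1)$. Lemma 4 with $k=0$ therefore proves part (a) of the theorem, since $\delta<\gamma/4$.

### 4.2 The Absence of Spurious States

Suppose that $S_ih_i(S)\ge-\delta$ for every $i$. We show that $S$ is a memory, which is part (b).

Since $S_1\xi^0_1=2\tau-1$, the condition at the gate, together with (18) and (20), gives

$$(2\tau-1)\,u^2(u-\delta)\ge-O(N^{-1/4}).$$

If $\tau=0$, this forces $u\le\delta+o(1)$. If $\tau=1$, it forces either $u=o(1)$ or $u\ge\delta-o(1)$. There are thus two cases.

**First case: $\tau=1$ and $u\ge\delta-o(1)$.** Here $w\ge1-\gamma+K\delta^2-o(1)$. By (19), every neuron $i\ge2$ with $S_i\ne\xi^0_i$ must have $|g_i|\ge K\delta^2$. By (20), the number of such neurons is at most

$$\frac{4C_0^2N}{K^2\delta^4}=\delta N .$$

Lemma 4(iii) then shows that $S=\xi^0$.

**Second case: $u\le\delta+o(1)$ and $w=1-\gamma+o(1)$.** This covers both $\tau=0$ and $u=o(1)$.

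For any state $y$, the difference $S_i-y_i$ is either $0$ or $2S_i$. Hence $\sum_{i\ge2}(S_i-y_i)h_i\ge-2\delta N$. Insert (19), and use (20) to replace $g$ by $\nabla G$ and to restore the index $i=1$. We obtain

$$\frac1N\langle\nabla G(S),S-y\rangle\ge(1-\gamma)\big(u(y)-u(S)\big)-2\delta-o(1)\ge(1-\gamma)\,u(y)-3\delta-o(1).\tag{21}$$

First take $y=\xi^0$. By homogeneity, $\langle\nabla G(S),S\rangle=pG(S)$. With (G4), inequality (21) becomes

$$pG(S)/N\ge1-\gamma-4\delta-o(1)\ge1-2\gamma .$$

By (G5), $S$ lies at a distance $k\le3C_0\gamma N$ from some memory $\zeta\ne\xi^0$.

Now take $y=\zeta$. By (G1), (G3) and the identity $C_0\sqrt{3C_0\gamma}=1/4$,

$$\langle\nabla G(S),S-\zeta\rangle\le-2k(1-\delta)+2k\big(\delta+\tfrac14\big)\le-k .$$

Since $u(\zeta)=o(1)$, inequality (21) gives $k\le(3\delta+o(1))N\le4\delta N$. Also $|w|\le1-3\gamma/4$. Lemma 4(iii) then shows that $S=\zeta$. This proves (b).

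### 4.3 The Dynamics

Every flip of the sequential dynamics lowers the energy, so the dynamics ends at a stable state. By (b), that state is a memory. By (G2) and (7), $|F|=O(N)$ on the whole cube, and by (b) every step of steepest descent lowers the energy by more than $2\delta$. This proves (d).

For (c) we use an energy barrier argument, as in [7,21]. Within distance $\rho_1N$ of a memory other than $\xi^0$ we have $|u|\le2\rho_1+o(1)$. Choose a constant $0<\rho_1\le4\delta$ so small that this implies $|w|\le1-3\gamma/4$. Lemma 4 then applies throughout the ball of radius $\rho_1N$ around any memory $\zeta$.

In this ball, one parallel step turns $k$ errors into at most $k/4+1$. After $O(\log N)$ steps we have $k\le3$. One further step corrects every neuron except possibly the gate, and the next step reaches $\zeta$.

For the sequential dynamics, let $S$ be a state in the ball with $k'$ errors outside the gate. Let $\zeta'$ be $\zeta$ with its gate set to $S_1$. Then

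$$F(\zeta')-C\sqrt{k'N}\le F(S)\le F(\zeta')-\gamma k'/2 ,\tag{22}$$

with $C$ depending only on $p$. The upper bound follows by correcting the errors one at a time, using Lemma 4(iii). The lower bound holds because, for fixed $S_1$, the gradient of the polynomial (7) has norm $O(\sqrt N)$ on $[-1,1]^{N-1}$.

If $\zeta\ne\xi^0$, the two possible values of $F(\zeta')$ differ by $2|h_1(\zeta)|=O(N^{3/4})$. Since $F$ never decreases, a trajectory that starts with at most $\rho N$ errors satisfies

$$\gamma k'/2\le C\sqrt\rho\,N+o(N)$$

for as long as it stays in the ball. For small $\rho$ this keeps it within distance $\rho_1N/2$ of $\zeta$, so it never leaves the ball.

If $\zeta=\xi^0$, the field on the gate has the sign of $\xi_1^0$ throughout the ball, so the gate flips at most once. We apply (22) separately before and after this flip, and reach the same conclusion with a smaller $\rho$.

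In both cases the trajectory ends at a stable state in the ball. By Lemma 4(iii), that state is $\zeta$. This proves (c) and completes the proof of the theorem. ∎

### 4.4 The Optimal Capacity

The matching upper bound is classical [10,22], and we recall the argument. For any energy of degree at most $p$, the field $h_1$ is a linear combination of

$$D_p=\sum_{j<p}\binom{N-1}j\sim\frac{N^{p-1}}{(p-1)!}$$

monomials in $S_2,\dots,S_N$. By Cover's bound [22], linear forms on $\mathbb R^{D_p}$ realize at most $2\sum_{j<D_p}\binom{P-1}j$ strict sign patterns on any $P$ points.

The signs $\xi_1^\mu$ are independent of the other entries. The probability that some energy has $\xi^\mu_1h_1(\xi^\mu)>0$ for all $1\le\mu\le P$ is therefore at most

$$2^{1-P}\sum_{j<D_p}\binom{P-1}j .$$

This tends to zero when $P\ge(2+\epsilon)D_p$, for any fixed $\epsilon>0$. Thus even the strict stability required in (a) is impossible beyond order $N^{p-1}$.

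Combining this with the theorem, for every $p\ge4$ the number of random patterns that a network of order $p$ can store as strict minima, *with no spurious states*, is $\Theta(N^{p-1})$.

## 5 CONCLUSIONS

The Truncated model [2] suggested that fourth order connections can make retrieval perfect and can suppress the spin glass states. We have proved that, with a different learning rule, both effects occur at a load of order $N^3$ instead of $N$, and that all other spurious states disappear as well. Compared with the Hebb rule of the same order, the network gains the factor $\log N$ in exact capacity and loses all its mixture states. As in [2], the correction is small: by (16), the added rounds have total norm $O(\alpha^{1/4})$. Removing the spurious states costs at most a constant factor in capacity.

The result has some limits. The constants $\alpha$ and $\rho$ are small, and we have not optimized them. At its lower load, the Hebb rule corrects a much larger fraction of random errors [8]. Our rule needs all the patterns at once. The default pattern has a special role, and the theorem does not say that a state far from every memory flows to the nearest one.

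Several questions remain open: the largest value of $P/N^{p-1}$ compatible with the absence of spurious states, the behavior at positive temperature, and the orders $p=2$ and $p=3$. Our proof needs $p\ge4$ both for the gate in (7) and for the estimates of section 3.
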